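\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\def\p{\partial}
\def\l{\lambda}

\begin{document}
\title{Twistor geometry of toric four--manifolds in signature $(2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth anti--self--dual conformal structures of signature $(2,2)$ on closed four--manifolds with non--zero Euler characteristic which admit a two--torus of symmetries. Apart from conformally flat quotients, they all live on $S^2\times S^2$, have closed null geodesics, and have twistor space $\CP^3$. They are parametrised by three functions of one variable subject to one explicit inequality. This is the neutral counterpart of Fujiki's theorem on Joyce metrics. It also determines the exact range of the LeBrun--Mason correspondence for toric data, with no smallness assumption. The twistor discs are built from conformal maps onto slit domains.
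\end{abstract}
\maketitle

\section{Introduction}
If a pair of second order ODEs has vanishing Wilczynski invariants, then its solution space carries an anti--self--dual (ASD) conformal structure of signature $(2,2)$, and locally every such structure arises in this way \cite{Gro}. Casey, Dunajski and Tod \cite{CDT} identified the point symmetries of the ODEs with conformal Killing vectors, and constructed many local examples with symmetry. This paper is concerned with the global classification.

In Riemannian signature, Joyce \cite{Joyce} constructed half conformally flat metrics with torus symmetry on all connected sums of complex projective planes. Fujiki \cite{Fujiki} proved that these are the only closed toric examples with non--zero Euler characteristic. In signature $(2,2)$ the equations are ultra--hyperbolic, solutions need not be analytic, and no compact twistor space is available in advance.

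The main global results are due to LeBrun and Mason \cite{LM}. A conformal structure is called {\em Zollfrei} if all its null geodesics are embedded circles. They showed that the ASD structures near the conformally flat one on $S^2\times S^2$ are Zollfrei, and correspond to small deformations of $\RP^3$ in $\CP^3$. Three questions arise away from the flat structure.
\begin{itemize}
\item Must an ASD structure on a closed simply connected manifold be Zollfrei?
\item Is its twistor space $\CP^3$, and can it be deformed to the flat structure?
\item Which totally real submanifolds of $\CP^3$ occur?
\end{itemize}
We shall answer all three in the presence of a two--torus $\T$ of symmetries. Everything is of class $C^\infty$, and conformal factors may have either sign.

Let $\T$ act on $\CP^3$ by $[Z]\mapsto[t_1Z_1:t_2Z_2:t_1t_2Z_3:Z_4]$. Let $h=(h_0,h_1,h_2)$ be real functions of $r\in\R$ which are smooth as functions of $\tanh r\in[-1,1]$. Define $P_h\subset\CP^3$ to be the closure of the set
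\begin{equation}\label{Ph}
\frac{Z_1Z_2}{Z_3Z_4}=e^{2r+2ih_0(r)},\quad
\Big|\frac{Z_1}{Z_2}\Big|=e^{2h_1(r)},\quad
\Big|\frac{Z_3}{Z_4}\Big|=e^{2h_2(r)},\qquad r\in\R .
\end{equation}
This is a totally real copy of $\RP^3$, and $P_0$ is a standard one. We call $h$ {\em admissible} if
\begin{equation}\label{adm}
|h_1'(r)|+|h_2'(r)|<1\quad\mbox{for all } r .
\end{equation}

\begin{theo}\label{main}
\begin{enumerate}
\item[(a)] If $h$ is admissible, then $P_h$ bounds a family $M_h\cong S^2\times S^2$ of holomorphic discs. This family carries a $\T$--invariant Zollfrei ASD structure with twistor space $(\CP^3,P_h)$.
\item[(b)] Let $(M,[g])$ be a closed connected oriented ASD manifold of signature $(2,2)$ with an effective conformal action of $\T$ and with $\chi(M)\neq0$. Then, up to an automorphism of $\T$, either $M$ is equivariantly conformal to some $M_h$, or $M$ is doubly covered by the conformally flat manifold $M_0$.
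\item[(c)] Two admissible triples give equivalent structures in this sense if and only if they are related by adding constants to $r$ and to the $h_j$, changing signs of the $h_j$, and the substitution $(r,h_1,h_2)\mapsto(-r,h_2,h_1)$.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor}
The only closed simply connected four--manifold with a toric ASD structure of signature $(2,2)$ is $S^2\times S^2$. Every such structure is Zollfrei and can be deformed through such structures to the flat one. For arbitrary $h$, the pair $(\CP^3,P_h)$ is the twistor space of a Zollfrei ASD structure if and only if {\em(\ref{adm})} holds.
\end{cor}

The closest earlier results concern scalar--flat K\"ahler metrics with a circle action. Tod \cite{Tod} and Kamada \cite{Kamada} constructed these on $S^2\times S^2$, and Kamada proved that no other compact surface admits one for which the action is Hamiltonian. Nakata \cite{Nakata} showed that the Tod--Kamada metrics are Zollfrei, and found a critical condition on their twistor data which plays the role of (\ref{adm}). These results rest on a linear equation on de Sitter space. Here no ansatz is imposed, and the orbits are not assumed to be orthogonal to a family of surfaces.

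Germs of Riemannian toric ASD structures were studied by Donaldson and Fine \cite{DF}, and reductions to two dimensions are treated in \cite{Cal}. The use of slit maps for dispersionless Lax pairs goes back to Gibbons and Tsarev \cite{GT}.

In Section \ref{twist} we recall the twistor correspondence. In Section \ref{slit} we construct holomorphic discs from slits along a curve $\Gamma$ in the Riemann sphere, and in Section \ref{exist} we prove part (a). In Section \ref{develop} we attach such a curve to each invariant sphere through a fixed point of $M$, and show that $M$ realises every embedded slit. The curves could in principle cross themselves. Section \ref{loops} gives an inequality for their loops, which in Section \ref{class} turns out to be incompatible with the compactness of $M$.

\section{Twistor correspondence}\label{twist}
Let $(M,[g])$ be ASD of signature $(2,2)$. The real $\alpha$--planes form a circle bundle $\cF\to M$, with affine fibre coordinate $\l$. It is foliated by the lifts of the $\alpha$--surfaces \cite{Penrose}. The foliation is spanned by a Lax pair $L_0,L_1$, which can be chosen so that the components along $M$ are linear in $\l$ and the $\p_\l$ components are cubic.

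We need the following facts from \cite{LM}. The $\alpha$--surfaces are totally geodesic and projectively flat. Over a simply connected open set, $\cF$ divides the $\CP^1$--bundle of complex $\alpha$--planes into two closed disc bundles. If $\cD$ is one of them, then $L_0,L_1,\p_{\bar\l}$ span the $(0,1)$ vectors of a complex structure $J$ on its interior. If $M$ is simply connected and Zollfrei, then collapsing the leaves of $\cF=\p\cD$ gives a compact complex three--fold with a totally real submanifold. This pair is the {\em twistor space}.

Conversely, let $P$ be a totally real three--manifold in a complex three--fold. By a {\em disc} we mean an immersed, unparametrised, generically injective holomorphic disc which is smooth up to its boundary and has boundary on $P$. The normal bundle of a disc has a real structure along the boundary, so it doubles to a bundle $\cN=\cO(k_1)\oplus\cO(k_2)$ over $\CP^1$. We call $(k_1,k_2)$ the {\em type} of the disc.

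\begin{theo}[LeBrun \cite{LeBrun}, LeBrun--Mason \cite{LM}]\label{kod}
The discs of types $(1,1)$ and $(2,0)$ form a smooth four--manifold $\cH$, whose tangent space is the space of real holomorphic sections of $\cN$. Compact parts of $\cH$ deform smoothly with $P$. The open set of discs of type $(1,1)$ carries an ASD structure, whose $\alpha$--planes consist of the sections vanishing at a given boundary point.
\end{theo}

For immersed discs one applies the deformation theorem to the graph and divides by the M\"obius group.

\section{Slit discs and their Lax pair}\label{slit}
Let $\lt$ be the Lie algebra of $\T$, let $\chi_1,\chi_2$ be a basis of the weight lattice, and put $\chi_3=\chi_1+\chi_2$. Let $\T$ act on $\C^3$ so that the coordinate $w_j$ has weight $\chi_j$, and set
\[
w=w_1,\qquad \zeta=(w_1w_2,\;w_3),\qquad f=\zeta_1/\zeta_2 .
\]
Glue a second copy of $\C^3$ to the first by
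\begin{equation}\label{glue}
\tilde w=1/w,\qquad \tilde\zeta=w^{-n}C\zeta,\qquad n\in\mathbb{Z},\quad C\in GL(2,\C).
\end{equation}
The result is a rank two bundle $N\to\CP^1$ with base coordinate $w$. The weights in the second chart satisfy $\tilde\chi_1=-\chi_1$ and $\tilde\chi_3=\chi_3-n\chi_1$. The vector $v\in\lt$ with $\chi_1(v)=0$, $\chi_2(v)=1$ rotates the fibres.

\begin{defi}
A {\em rod datum} is such a bundle $N$ together with a totally real submanifold $P$, which is the unit circle bundle of a smooth $\T$--invariant Hermitian line subbundle. This subbundle is required to be the $w_3$--axis over $w=0$ and the $\tilde w_3$--axis over $w=\infty$.
\end{defi}

The function $s=\log|w|$ identifies $P/\T$ with $I=[-\infty,\infty]$, on which we use $\tanh s$ as a smooth coordinate. For finite $s$ we have $\zeta\in U(1)\cdot\gamma(s)$ on $P$, where $\gamma$ is a curve in $\C^2\setminus0$. The restriction of $f$ to $P$ is a curve
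\[
\Gamma:I\longrightarrow\CP^1,\qquad \Gamma(-\infty)=0 .
\]
The circle bundle is totally real precisely when $\Gamma$ is an immersion. For finite $s$ this holds because $f$ is the quotient map by the complexified torus. Near $w=0$, invariance gives $w_2=\bar w\,c(|w|^2)w_3$ on $P$, so $\Gamma=|w|^2c(|w|^2)$, and both conditions say that $c(0)\ne0$. Put
\[
\Delta=\{(y,x)\in I^2:\ y\le x,\ \Gamma\mbox{ is injective on }[y,x]\}.
\]

The {\em linear discs} are the unit discs in the line subbundle. A {\em slit disc} over $(y,x)\in\Delta$, where $y<x$, is a disc which misses the zero section and satisfies:
\begin{itemize}
\item the boundary values of $s$ fill $[y,x]$;
\item $f$ maps the interior conformally onto $\CP^1\setminus\Gamma[y,x]$;
\item $w$ omits $0$ and $\infty$ in the interior.
\end{itemize}
Its {\em tips} are the two boundary points where $s=y$ and $s=x$. Let $\cS$ be the set of all linear and slit discs.

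\begin{lemma}\label{discs}
\begin{enumerate}
\item The linear discs have type $(1,1)$.
\item The slit discs over $(y,x)$ form one free $\T$--orbit in $\cH$.
\item Near this orbit $y=\min s$ and $x=\max s$ are coordinates on $\cH/\T$. If $y=-\infty$, it is to be replaced by the signed distance from $0$ to the boundary curve of $w$, and similarly if $x=\infty$.
\item A disc close to a member of $\cS$ lies in $\cS$ if and only if $w$ is constant or omits $0,\infty$ in the interior. The map $\cS/\T\to\Delta$ is a homeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $|\mu|\le1$ parametrise a linear disc. Its normal bundle is trivial, with real subbundle $\{(\xi,\mu(c_1\xi+c_2\bar\xi))\}$ along the boundary. Here $c_2\neq0$ because $P$ is totally real. The real sections are given by $\xi=\xi_0+\xi_1\mu$, and evaluation at $\mu=0$ maps them isomorphically onto $\C^2$. This forces type $(1,1)$.

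(2) A square root opens the slit to a smooth Jordan curve. By the Kellogg--Warschawski theorem the Riemann map $f$ is therefore smooth up to the boundary, and $f'$ vanishes only at the two tips, to first order. The boundary condition prescribes $|w|$ and $|\zeta|$. Solving two Dirichlet problems determines $w$, and the non--vanishing lift $\zeta$ of $f$, up to constant phases.

If $y=-\infty$, then $|w|^2$ has a non--degenerate zero at the tip. In that case one first divides $w$ by a factor with a simple zero there, and $w_2=\zeta_1/w$ is again smooth. The case $x=\infty$ is the same in the second chart. The disc is immersed, since $w'\ne0$ at a finite tip by the Hopf lemma.

The action gives a map $\lt\otimes\cO\to\cN$. Its determinant is a non--vanishing multiple of $\zeta_1\zeta_2'-\zeta_2\zeta_1'$, so it has simple zeros at the tips and no other zeros. Thus $\cN$ has degree two and no negative summand.

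(3) The image of $\lt$ in $\cN$ at a tip is a line. A real section annihilates $dy$ exactly when its value at the corresponding tip lies on this line, and likewise for $dx$. A section annihilating both is therefore a holomorphic section of $\lt\otimes\cO$, that is, an element of $\lt$.

(4) If $w$ is constant, the disc is linear. Suppose that $w$ is non--constant and omits $0,\infty$. Then $s$ has a range $[y,x]$ with $y<x$, on which $\Gamma$ is injective. The map $f$ has constant positive degree over the complement of $\Gamma[y,x]$. By continuity from $\cS$, the linear form in $\zeta$ which defines a point off this arc has exactly one zero on the disc. So the degree is one and $\zeta$ has no zero. Hence $f$ is univalent, and we have a slit disc.

By (2) and (3), the map $\cS/\T\to\Delta$ is a continuous bijection, and a local homeomorphism off the diagonal. Let $\mathcal B$ be any small compact invariant neighbourhood of the linear discs. By Hurwitz's theorem $\cS\cap\mathcal B$ is compact. Choose a collar of the diagonal which misses the image of $\cS\cap\p\mathcal B$. In this collar, with the diagonal removed, the image of $\cS\cap\mathcal B$ is open, closed and non--empty. So all sufficiently short slits come from $\mathcal B$, and the inverse map is continuous on the diagonal too.
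\end{proof}

Parametrise the discs near a slit disc by $\mathrm{Im}\,\l\ge0$, with the tip $y$ at $\l=0$ and the tip $x$ at $\l=\infty$. Choose a local section of $\cH\to\cH/\T$.

\begin{prop}\label{laxprop}
The evaluation map to $N$ is annihilated by a commuting pair
\begin{equation}\label{lax}
\begin{aligned}
L_0&=X+\l U+(a_0\l+a_1\l^2+a_2\l^3)\p_\l,& X&=\p_x+A,\\
L_1&=Y+\l^{-1}V+(b_0\l+b_1+b_2\l^{-1})\p_\l,& Y&=\p_y+B .
\end{aligned}
\end{equation}
The coefficients are smooth functions of $(y,x)$, and $A,B,U,V$ take values in $\lt$. The vectors $U$ and $V$ span the kernels of $\lt\to\cN$ at the tips $x$ and $y$. They are independent if and only if the disc has type $(1,1)$. If $x,y$ are finite, then $a_2,b_2<0$, and $U,V$ are positive multiples of the velocity of the boundary curve at the tips.
\end{prop}

\begin{proof}
The section $\p_x$ annihilates $dy$. As in Lemma \ref{discs}(3), it is a section of $\lt\otimes\cO$ with a simple pole at $\infty$. So it equals $-(A+\l U)$, where $U\neq0$ lies in the kernel at $\infty$. Thus $X+\l U$ is tangent to the disc. There it is a real vector field with at most a simple pole at $\infty$, that is, a cubic multiple of $\p_\l$. The same argument applies to $\p_y$.

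The two resulting vector fields span the fibres of the evaluation map to $P$, and project to $\p_x,\p_y$. Hence they commute. The $\l^{\pm2}$ terms in the $\lt$--component of the commutator remove the two coefficients which are absent from (\ref{lax}).

If $U\parallel V$, a non--zero section of $\cN$ vanishes twice, so the type is $(2,0)$. If the type is $(2,0)$, projection onto $\cO$ gives a non--zero linear form on $\lt$ which kills both $U$ and $V$.

Finally, $s=y+c\l^2+\dots$ with $c>0$, so $L_1s=0$ gives $1+2cb_2=0$. The polar part of $L_1$ shows that $V$ is $-b_2$ times the velocity at $\l=0$. At the other tip use the coordinate $-1/\l$.
\end{proof}

The $\p_\l$ terms in (\ref{lax}) are Loewner's equations for the two ends of the slit. The condition $[L_0,L_1]=0$ reads
\begin{equation}\label{eqs}
\begin{aligned}
&V_x=a_0V+b_2U,&& U_y=-a_2V-b_0U,\\
&B_x-A_y=a_1V+b_1U,&& \p_xb_0-\p_ya_0=2a_1b_1+4a_2b_2,\\
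&\p_xb_1=a_0b_1+3a_1b_2,&& \p_ya_1=-b_0a_1-3a_2b_1,\\
&\p_xb_2=2a_0b_2,&& \p_ya_2=-2b_0a_2 .
\end{aligned}
\end{equation}
Where $U,V$ are independent, the conformal structure has the null frame $X,Y,U,V$. Its only non--zero products are $g(X,Y)=-g(U,V)$.

\section{Existence and examples}\label{exist}
\begin{proof}[Proof of Theorem \ref{main}(a)]
Put $w_j=Z_j/Z_4$. The complement of the line $Z_1=Z_4=0$ is a bundle (\ref{glue}) with $n=2$. On $P_h$ we have $s=r+h_1+h_2$, which is a diffeomorphism of $I$ by (\ref{adm}). So $P_h$ gives a rod datum. Since $|\Gamma|=e^{2r}$, the curve $\Gamma$ is embedded and $\Delta$ is a closed triangle. The interchanges $Z_1\leftrightarrow Z_2$ and $Z_3\leftrightarrow Z_4$ give three more rod data.

Let $M_h$ be the union of the four sets $\cS$. It is compact and connected. Its orbit space is a square formed by the four triangles, glued along their sides $y=-\infty$ and $x=\infty$.

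The set $M_h$ is also open in $\cH$. Indeed, a nearby disc meets a suitable member of the pencil spanned by $Z_1Z_2$ and $Z_3Z_4$ exactly once. If $f$ is constant on the disc, then the boundary lies in one orbit and the disc is linear. Otherwise, as in Lemma \ref{discs}(4), the disc misses the base locus and $f$ is univalent. Then at most one of $Z_1,Z_2$ and at most one of $Z_3,Z_4$ vanish in the interior. So the disc is a slit disc for one of the four data.

Next we show that $U$ and $V$ are independent. By symmetry it is enough to treat the first datum. Any non--zero $u\in\lt^*$ can be written as $u=n_1\chi_1+n_2\chi_2-n_3\chi_3$ with real $n_j$. Define $n_4$ by $n_1+n_2=n_3+n_4$, and put
\[
H=n_1\log|Z_1|+n_2\log|Z_2|-n_3\log|Z_3|-n_4\log|Z_4| .
\]
By the Cauchy--Riemann equations, $u(U)$ and $u(V)$ are non--zero multiples of the normal derivatives of $H$ at finite tips.

Adding a constant to all $n_j$ does not change $u$. The pairs $(n_1,n_2)$ and $(n_3,n_4)$ have the same mean, so one of them contains both the largest and the smallest $n_j$. After changing the sign of $u$ if necessary, we may therefore assume that all $n_j\ge0$ and $n_2n_3=0$. By (\ref{adm}), $H$ is then strictly increasing in $r$ on $P_h$.

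If $n_3=0$, then $H$ is subharmonic on the disc and has its maximum at the tip $x$. If $n_2=0$, it is superharmonic and has its minimum at the tip $y$. When both tips are finite, the Hopf lemma shows that $u$ cannot kill both $U$ and $V$.

If $y=-\infty$, then $V$ generates the stabiliser $\ker\chi_3$ of the tip. For finite $x$, the same argument with $H=\log|Z_1Z_2/Z_4^2|$ gives $\chi_3(U)\neq0$. The case $x=\infty$ is symmetric. If both tips are infinite, then $V$ and $U$ span the distinct lines $\ker\chi_3$ and $\ker(\chi_3-2\chi_1)$. So all discs have type $(1,1)$, and $M_h$ is a closed ASD manifold.

The triples $th$, $0\le t\le1$, are admissible. By Theorem \ref{kod} the compact components $M_{th}$ form a smooth family, and so do the submersions $\cF\to P_{th}$. For $t=0$ the discs are the halves of real lines, and $M_0$ is the flat $S^2\times S^2$. Hence $M_h\cong S^2\times S^2$, and its $\alpha$--surfaces are immersed spheres.

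Distinct $\alpha$--planes at a point are transverse. So the number of double points of these spheres does not change with $t$, and the spheres are embedded. They are projectively flat, so their geodesics are great circles. Thus $M_h$ is Zollfrei.

Evaluation gives a continuous map from the twistor space to $\CP^3$ which is locally biholomorphic off a totally real submanifold. It is therefore holomorphic and unramified, and hence an isomorphism.
\end{proof}

\noindent{\bf Example.} The function $h_0$ does not enter (\ref{adm}), so $\Gamma$ may wind around the origin any number of times. If $h_0$ is non--constant, then the action on $M_h$ is not surface--orthogonal, and so $M_h$ does not come from Joyce's ansatz.

To see this, note that $[X,Y]=0$ implies $a_1=b_1=0$. The flow of $\p_y+(b_0\l+b_2\l^{-1})\p_\l$ then commutes with $\l\mapsto-\l$. It preserves $s$, and absorbs a boundary point into the tip at the time $y=s$. Hence $f(\l)=f(-\l)$ for real $\l$. So $f$ is a M\"obius function of $\l^2$, and $\Gamma$ is a ray.

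\section{From ASD structures to slit discs}\label{develop}
From now on $M$ is as in Theorem \ref{main}(b), and $g$ is chosen to be $\T$--invariant.

Since $\chi(M)\ne0$, there is a fixed point. The tangent space there is the orthogonal sum of two definite planes, rotated with weights which form a basis of the weight lattice. Each plane is tangent to a closed surface fixed by a circle in $\T$. This surface is orientable and carries a non--trivial circle action with a fixed point. So it is a sphere with exactly two fixed points. We call it a {\em rod}. Continuing from one fixed point to the next gives a periodic chain of rods $E_i$, $i\in\mathbb Z$, where $E_i$ joins $m_i$ to $m_{i+1}$.

Choose a disc bundle $\cD$ near $m_0$ and continue it along the chain. The action on $\cD$ over $m_i$ depends only on the isotropy representation, so it is the same as in $M_0$. Thus there are equivariant holomorphic coordinates $w_1,w_2,w_3$ at the centre of the disc over $m_i$, with weights $\chi_1,\chi_2,\chi_1+\chi_2$. The $w_3$--axis is the disc itself, the $w_1$--axis lies over $E_i$, and the $w_2$--axis lies over $E_{i-1}$. These coordinates are unique up to scalings and
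\begin{equation}\label{shear}
w_3\longmapsto w_3+c\,w_1w_2 .
\end{equation}
Let $v_i\in\lt$ be the primitive generator which fixes $E_i$ and rotates the discs over it positively.

\begin{lemma}\label{rod}
For each rod $E=E_i$ there are a rod datum $(N,P)$, an invariant neighbourhood $O$ of $E$, and a smooth equivariant map $\Phi:\cD|_O\to N$ with the following properties. It is holomorphic in the interior, it extends the chosen coordinates at both ends of $E$, and it identifies $O$ conformally with a neighbourhood of the linear discs in $\cH$.
\end{lemma}

\begin{proof}
Let $K$ be the vector field of $v_i$ on $\cD$. It fixes the centres of the discs over $E$, which form a holomorphic sphere. It acts on the normal bundle $N$ of this sphere with weights $(1,1)$. The local linearisations of this circle action which are tangent to the identity are unique, so they glue. This gives a $\T$--equivariant biholomorphism $\Phi$ onto a neighbourhood of the zero section of $N$.

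Using the complexified torus, extend the coordinates at each end of $N$ over an affine line. Equivariance forces the transition to have the form (\ref{glue}).

The map $\Phi$ turns the flow $\psi_\tau$ of $JK$ into multiplication by $e^{-\tau}$. We shall use this flow to extend $\Phi$ to the boundary. The argument is a local version of the blow--down in \cite{LM}.

Near a point of $\cF|_E$ write $\cD$ as $\mathrm{Im}\,\l\ge0$. At this point $K$ is non--zero and tangent to the fibre. So we may choose first integrals $z=(z_1,z_2,z_3)$ of the foliation such that $Kz=e$ is a constant vector. Call a function {\em flat} if it vanishes to infinite order on $\cF$. Extend $z$ to
\[
Z=z+i\,(\mathrm{Im}\,\l)\,z_\l+\dots
\]
with $\p_{\bar\l}Z$ flat. Then $L_0Z$, $L_1Z$ and $KZ-e$ are flat. Since $J$ has at most a simple pole on $\cF$, the function $(JK)Z-ie$ is flat as well.

The vectors $z_\l,L_0z_\l,L_1z_\l$ are independent, because $L_0,L_1,\p_\l L_0,\p_\l L_1,\p_\l$ form a frame on $\cF$. So $\mathrm{Re}\,Z$ and the polar coordinates of $\mathrm{Im}\,Z$ are coordinates on $\cD$ up to the boundary. Thus $Z$ identifies the interior locally with a wedge $\{\mathrm{Im}\,Z\in\mbox{cone}\}$ in $\C^3$. The cone contains $e$, since $z_\l$ is a positive multiple of $e$ over $E$.

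Pass to a smaller wedge whose cone is round with axis $e$. There $JK$ is the restriction of a smooth vector field on an open set of $\C^3$, which equals $ie$ on the edge and points into the wedge. Hence, for small $\tau>0$, the map $\psi_\tau$ extends smoothly to a neighbourhood of $\cD|_E$ and takes values in the interior. Near $\cF|_E$ it is the composite of $Z$ with a local diffeomorphism whose derivative on the edge is complex linear.

Over $E$ the flow contracts each disc to its centre. So for large $\tau$ and small $O$, the formula $e^\tau\Phi\circ\psi_\tau$ extends $\Phi$ to $\cD|_O$. By equivariance the discs over $E$ are mapped linearly into the fibres of $N$. The description of $\psi_\tau$ shows that $P=\Phi(\cF|_E)$ is totally real, and that $\Phi$ is locally constant on the leaves in $\cF$.

As $TE$ is definite, $\cF|_E$ is transverse to the leaves. Thus $\Phi:\cF|_O\to P$ is a submersion whose fibres are locally the leaves. Each point of $O$ now gives a disc. A tangent vector gives a normal section, which vanishes at a real $\l$ exactly when the vector lies in the $\alpha$--plane $\l$. So $O\to\cH$ is a conformal immersion, and it is an embedding after shrinking $O$.
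\end{proof}

Comparing the weights at the two ends of $E_i$ gives
\begin{equation}\label{fan}
v_{i-1}+v_{i+1}=(2-n)\,v_i ,
\end{equation}
where $n$ is the integer in (\ref{glue}) for this rod. In particular $v_{i-1}$ and $v_{i+1}$ lie on opposite sides of the line $\R v_i$.

The next lemma uses the compactness of $M$ to continue the identification away from the rod.

\begin{lemma}\label{extend}
Let {\em(\ref{lax})} be a commuting pair defined near a closed coordinate rectangle $R$, with $U$ and $V$ nowhere zero, and let $o$ be a corner of $R$. Suppose that over a neighbourhood of $R\setminus o$ the vectors $U,V$ are independent, and that there is an equivariant conformal local diffeomorphism $\varphi$ to $M$ preserving $\alpha$--planes. Then $U,V$ are independent at $o$, and $\varphi$ extends as such a map over a neighbourhood of $R$.
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of the Killing vectors. It is a smooth function on $M$ with values in the quadratic forms on $\lt$. Pull $g$ back by $\varphi$, and put $\Omega=g(X,Y)=-G(U,V)$. This function is bounded. Define $\ell,\kappa,\kappa'$ on $R\setminus o$ by
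\[
-\det G=e^{2\ell}=\frac{\Omega^2}{\det(U,V)^2},\qquad U_x\equiv\kappa V\ \mathrm{mod}\ U,\qquad V_y\equiv\kappa'U\ \mathrm{mod}\ V .
\]
Differentiating the products of $U,V$ and using (\ref{eqs}), we find
\[
\begin{aligned}
G_x(U,U)&=2\kappa\Omega,& G_x(U,V)&=-\ell_x\Omega,& G_x(V,V)&=2b_2\Omega,\\
G_y(U,U)&=-2a_2\Omega,& G_y(U,V)&=-\ell_y\Omega,& G_y(V,V)&=2\kappa'\Omega .
\end{aligned}
\]
For a constant $K\in\lt$, the self--dual and anti--self--dual parts of $dK^\flat$ are represented by the quadratic polynomials
\[
\begin{aligned}
dK^\flat(X+\l U,V+\l Y)&=G_x(K,V)-\l\, G(K,[X,Y])-\l^2G_y(K,U),\\
dK^\flat(X+\l V,U+\l Y)&=G_x(K,U)-\l\, G(K,[X,Y])-\l^2G_y(K,V).
\end{aligned}
\]
The inner product of two such parts is a constant multiple of the polarised discriminant of the polynomials, divided by $\Omega^2$.

At each point, take for the two Killing vectors the values of $U$ and $V$ at that point. The two inner products are constant multiples of
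\begin{equation}\label{inv1}
2\ell_x\ell_y+a_1b_1-8a_2b_2\qquad\mbox{and}\qquad 2\ell_x\ell_y+a_1b_1+8\kappa\kappa' .
\end{equation}
On invariant functions the wave operator of $g$ is $\Box=\Omega^{-1}(2\p_x\p_y+\ell_x\p_y+\ell_y\p_x)$. One more differentiation gives
\begin{equation}\label{inv2}
(\Box G)(U,V)=-2\ell_{xy}-4\ell_x\ell_y+4a_2b_2-4\kappa\kappa' .
\end{equation}
The expressions (\ref{inv1}) and (\ref{inv2}) are values, on the bounded vectors $U,V$, of bilinear forms which are smooth on the compact manifold $M$. So they are bounded, as are the $a_j$ and $b_j$. It follows in turn that $\ell_x\ell_y$, $\kappa\kappa'$ and $\ell_{xy}$ are bounded. Integrating from the two sides opposite to $o$ shows that $\ell$ is bounded. So the image of $\varphi$ lies in a compact set $\{\det G\le-c<0\}$, where the orbits are Lorentzian.

Fix an invariant Riemannian metric on $M$. On this compact set the two null directions orthogonal to the orbits are uniformly transverse. Hence $|X||Y|\le C|\Omega|$ is bounded. Write locally $X=|X|e_1$ and $Y=|Y|e_2$, where $e_1,e_2$ are smooth unit vector fields on $M$. As $[X,Y]$ is tangent to the orbits,
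\[
(\p_y|X|)\,e_1-(\p_x|Y|)\,e_2\equiv|X||Y|\,[e_1,e_2]\quad\mathrm{mod}\ \lt .
\]
So $\p_y|X|$ and $\p_x|Y|$ are bounded, and therefore so are $|X|$ and $|Y|$. Thus the induced map $R\setminus o\to M/\T$ has a limit at $o$.

A neighbourhood of the limiting orbit is finitely covered by the product of $\T$ with a disc. Choose null coordinates $(\xi,\eta)$ on this disc. Near $o$ the map has the form $\xi=\xi(x)$, $\eta=\eta(y)$. Both functions extend across $o$ as diffeomorphisms, because $\varphi$ is defined across the two sides which end at $o$. We may therefore use $x,y$ as coordinates on the disc. In an invariant null frame adapted to them, the Lax pair of $M$ has the form (\ref{lax}).

We now have two solutions of (\ref{eqs}) on a small rectangle with $o$ in its interior. Choose this rectangle so that two adjacent sides lie in the domain of $\varphi$. After a gauge transformation, which is a change of section and a rescaling of $\l$, the solutions agree near these sides.

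Impose $A=0$ and $a_0=0$ on both solutions by integrating in $x$ from the side on which $x$ is constant. Then (\ref{eqs}) expresses $\p_x(V,B,b_0,b_1,b_2)$ and $\p_y(U,a_1,a_2)$ as polynomials in the unknowns. By Gronwall's inequality the two solutions coincide. This gives the extension.
\end{proof}

\begin{prop}\label{dev}
For the datum of any rod, all discs in $\cS$ have type $(1,1)$. The inverse of the identification in Lemma \ref{rod} extends to an equivariant conformal local diffeomorphism $\varphi$ from a neighbourhood of $\cS$ in $\cH$ to $M$.
\end{prop}

\begin{proof}
Define the {\em past} of $(y,x)\in\Delta$ to be the set of subintervals of $[y,x]$. It is a compact triangle in $\Delta$. Call a point {\em good} if $\varphi$ extends over a neighbourhood of its past. The good points form an open set containing the diagonal. A conformal map of a connected four--manifold is determined by its $2$--jet at a point, so the extensions agree with each other.

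If some point is not good, choose in its past a point $o$ which is not good and has $\tanh x-\tanh y$ as small as possible. All other points in the past of $o$ are good. Apply Lemma \ref{extend} to a small rectangle in this past with corner $o$, in the coordinates of Lemma \ref{discs}(3). It shows that $o$ is good, which is a contradiction.
\end{proof}

\section{An inequality for loops}\label{loops}
Let $(N,P)$ be a rod datum. A {\em loop} is a pair of real numbers $p<q$ such that $\Gamma(p)=\Gamma(q)$ and $\Gamma$ is injective on $[p,q)$. Loops cannot be nested, so they are ordered by $p$. Every compact interval of $\R$ on which $\Gamma$ is not injective contains a loop, and a finite monotone limit of loops is a loop.

Define the {\em period} $W\in\lt$ of a loop by
\[
\chi_1(W)=q-p,\qquad \chi_3(W)=\log|\gamma(q)|-\log|\gamma(p)| .
\]
Define the {\em slope} of a vector in $\lt$ by $\sigma=\chi_3/\chi_1$.

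\begin{prop}\label{mono}
If all slit discs have type $(1,1)$, then the slope of the period is a non--decreasing function of the loop.
\end{prop}

\begin{proof}
Consider finite $y<x$. By Proposition \ref{laxprop} and the Hopf lemma, $\chi_1(V)<0<\chi_1(U)$. As a disc tends to a linear one, the directions of $U$ and $V$ tend to that of $v$. So $\sigma(V)\to-\infty$ and $\sigma(U)\to+\infty$. Since $U$ and $V$ are never parallel,
\begin{equation}\label{star}
\sigma(V)<\sigma(U)
\end{equation}
everywhere. The first line of (\ref{eqs}), together with $a_2,b_2<0$, now gives
\begin{equation}\label{incr}
\p_x\sigma(V)>0,\qquad \p_y\sigma(U)>0 .
\end{equation}

For $c\in\R$, regard $u=\log|\zeta|-c\log|w|$ as a function on $\CP^1\setminus\Gamma[y,x]$. Its spherical Laplacian is a universal constant, and its boundary values are
\[
k(s)=\log|\gamma(s)|-cs .
\]
By the {\em tip derivative} we mean the inward normal derivative at a tip, taken after opening the slit by a square root. By the Cauchy--Riemann equations,
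\begin{equation}\label{tips}
\begin{aligned}
&\mbox{the tip derivative of $u$ at $y$ has the sign of }\ \sigma(V)-c,\\
&\mbox{the tip derivative of $u$ at $x$ has the sign of }\ c-\sigma(U).
\end{aligned}
\end{equation}

{\em Consecutive loops.} Let $(p,q)$ and $(p',q')$ be loops with $p<p'$ and no loop between them, and let $W,W'$ be their periods. Then $\Gamma$ is injective on $(p,q')$. Fix $x_1\in(q,q')$. We claim that
\begin{equation}\label{limit}
\sigma(V)(y,x_1)\longrightarrow\sigma(W)\quad\mbox{as }y\downarrow p .
\end{equation}

The tip $\Gamma(y)$ approaches the strand of the slit through $\Gamma(q)$. Rescale about the tip so that their distance is one. Along a subsequence the slit converges to the disjoint union of a ray and a line. The functions $u$ are uniformly bounded. They subconverge to the bounded harmonic function equal to $k(p)$ on the ray and $k(q)$ on the line.

By the boundary Schauder estimate, this convergence is $C^1$ near the opened tip. By the Hopf lemma, the tip derivative eventually has the sign of
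\[
k(q)-k(p)=(q-p)(\sigma(W)-c),
\]
provided that this is non--zero. As $c$ is arbitrary, (\ref{tips}) gives (\ref{limit}).

In the same way, for $y_1\in(p,p')$ we have $\sigma(U)(y_1,x)\to\sigma(W')$ as $x\uparrow q'$. For $p<y<y_1$ and $x_1<x<q'$, the inequalities (\ref{star}) and (\ref{incr}) give
\[
\sigma(V)(y,x_1)<\sigma(V)(y,x)<\sigma(U)(y,x)<\sigma(U)(y_1,x).
\]
Hence $\sigma(W)\le\sigma(W')$.

{\em Accumulating loops.} Let $(p,q)$ be a limit of later loops, with period $W$. Then $\Gamma'(p)$ and $\Gamma'(q)$ are positively proportional. So $\Lambda=\Gamma[p,q]$ is a Jordan curve of class $C^{1,1}$.

Take $c=\sigma(W)$, so that $k(p)=k(q)$. Let $k_p,k_q$ be the derivatives of $k$ with respect to arc length at $p$ and $q$. The right derivative of the slope along the set of loops is a positive multiple of $k_q-k_p$. We claim that this is non--negative.

Suppose that $k_p>k_q$, and put $z_0=\Gamma(p)$. As a function on $\Lambda$, $k$ then has a convex corner at $z_0$. So there is a smooth function $\phi$ on the sphere such that $k-\phi$ is comparable to $\mathrm{dist}(\cdot,z_0)$ on $\Lambda$. Subtracting $\phi$ from $u$ does not change the tip derivatives.

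Form a slit by removing from $\Lambda$ a gap of length $2\delta$ centred at $z_0$. Write $u-\phi=u_1+u_2$. Here $u_1\ge0$ is harmonic with boundary values $k-\phi$, while $u_2$ has zero boundary values and bounded Laplacian. We estimate these two functions near $z_0$, with constants independent of $\delta$.

The Poisson kernel of either component of $\CP^1\setminus\Lambda$ is comparable to that of a round disc. So at a point at distance $\delta$ from $z_0$ along the normal,
\[
u_1\ \ge\ c_1\int_\delta^{1}t\cdot\frac{\delta}{t^2}\,dt\ =\ c_1\,\delta\log(1/\delta).
\]

Next, $|u_2|\le C\theta$, where $\theta$ vanishes on the slit and has Laplacian $-1$. Let $\theta_0$ be the maximum of $\theta$ on the gap. Fix $\rho$ so large that, in each component of $\CP^1\setminus\Lambda$, the gap has harmonic measure at most $1/2$ at distance $\rho\delta$ from $z_0$. On the circle of this radius we have $\theta\le C\delta+\theta_0/2$. By the maximum principle the same bound holds inside the circle, with a larger $C$. Thus $\theta_0=O(\delta)$, and $u_2=O(\delta)$ inside the circle.

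Now take the disc of radius $\delta/2$ about either tip. Let $u_3$ be harmonic there off the slit, with values $k-\phi$ on the slit and $0$ on the circle. Then $0\le u_3\le u_1$ and $u_3=O(\delta)$. Rescale the disc to unit size and open the slit.

The tip derivatives of $u_2/\delta$ and $u_3/\delta$ are bounded. The function $(u_1-u_3)/\delta$ is non--negative and harmonic, and vanishes on the slit. By Harnack's inequality and the Hopf lemma, its tip derivative is at least $c_2\log(1/\delta)$ for small $\delta$. So both tip derivatives of $u$ are positive for small $\delta$. By (\ref{tips}) this contradicts (\ref{star}), and the claim follows.

Finally, extend the slope linearly in $p$ across the intervals between consecutive loops. The resulting continuous function has non--negative lower right Dini derivative everywhere. So it is non--decreasing.
\end{proof}

\section{The classification}\label{class}
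We first compare the two rods $E=E_i$ and $E'=E_{i-1}$ through the fixed point $m=m_i$. Their data $(N,P)$ and $(N',P')$ share the chart $\C^3$, with $s=\log|w_1|$ and $s'=\log|w_2|$. Let $q\le\infty$ be the supremum of the real $x$ for which $\Gamma$ is injective on $[-\infty,x]$. Let $Q\subset\C^3$ be the part of $P$ with $s<q$. Define $q'$ and $Q'$ in the same way for $E'$.

\begin{lemma}\label{corner}
We have $Q=Q'$.
\end{lemma}

\begin{proof}
The maps $\Phi,\Phi'$ agree near the centre of the disc over $m$, and hence over a neighbourhood of $m$. So the slit discs with $y=-\infty$ and $x$ near $-\infty$ are the same for both data, and $\varphi=\varphi'$ near them.

Let $x$ increase to $q$ with $y=-\infty$. The vector field $X$ is proportional to the gradient of a null coordinate. So, modulo $\T$, the map $\varphi$ sends these discs to a null geodesic of $M$. The same is true for $\varphi'$. The two geodesics have a common initial part, so one of them, say the first, is an initial segment of the other.

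Along this segment both data give holomorphic maps from the disc bundle of $M$ to $\C^3$. They agree by analytic continuation. Taking the boundaries of the discs, we see that $Q$ is an initial part of $Q'$.

If $Q\ne Q'$, then the closure of $Q$ is a compact subset of $Q'$. So $q<\infty$, and $f$ separates the orbits in this closure. Thus $\Gamma$ is injective on $[-\infty,q]$. Being an immersion, it is injective on a larger interval, which contradicts the definition of $q$.
\end{proof}

\begin{prop}\label{noloop}
No rod has a loop.
\end{prop}

\begin{proof}
Suppose that $E_i$ has a loop. Then $q<\infty$, so $Q=Q'$ is bounded and $q'<\infty$. Both $|w_1|$ and $|w_2|$ are strictly increasing along the closure of $Q$. In particular $\Gamma(q)\neq0$, so $\Gamma(q)=\Gamma(p)$ for a finite $p<q$. Thus $(p,q)$ is the first loop of $E_i$ as seen from $m_i$. The same pair of orbits gives the first loop of $E_{i-1}$ as seen from $m_i$.

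Both rods assign to this loop the same period $W_i$, since $\chi_j(W_i)$ is the increment of $\log|w_j|$ for $j=1,2$. These increments are positive. So
\begin{equation}\label{cone}
W_i\mbox{ lies in the open cone spanned by }v_{i-1}\mbox{ and }v_i .
\end{equation}
By induction every rod has loops, and (\ref{cone}) holds for all $i$.

In the coordinates at $m_i$, the first loop of $E_i$ has period $W_i$ and the last has period $-W_{i+1}$. Write vectors in terms of their components $(\chi_1,\chi_3)$. Up to positive factors,
\[
W_i=(1,\sigma_1),\qquad v_i=(0,1),\qquad W_{i+1}=(-1,-\sigma_2).
\]
By Propositions \ref{dev} and \ref{mono} we have $\sigma_1\le\sigma_2$. So the angle from $W_i$ through $v_i$ to $W_{i+1}$ is at least $\pi$.

Fix a Euclidean metric on $\lt$. By (\ref{fan}) the vectors $v_i$ all turn in the same direction. There are only finitely many distinct $v_i$, so each step turns by at most $\pi-\epsilon$ for some $\epsilon>0$. By (\ref{cone}), the total angle from $W_1$ to $W_{j+1}$ is then at most $(j+1)(\pi-\epsilon)$. But it is at least $j\pi$, which is impossible for large $j$.
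\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
The argument at the start of the last proof shows that $q<\infty$ would produce a loop. So $q=q'=\infty$ at every fixed point. Hence $P\cap\C^3=P'\cap\C^3=Q$, and $\Gamma,\Gamma'$ have the same final point $f_\infty$.

Along the end of $Q$, the distance from $f$ to $f_\infty$ is comparable both to $|w_1|^{-2}$ and to $|w_2|^{-2}$. By (\ref{glue}) we also have $|\zeta|\asymp|w_1|^n$. Therefore
\[
\mathrm{dist}(f,0)\ \asymp\ \frac{|w_1w_2|}{|\zeta|}\ \asymp\ |w_1|^{2-n}.
\]
So $n=2$ if $f_\infty\neq0$, and $n=4$ if $f_\infty=0$.

If the two ends of $\Gamma$ coincide for one rod, then they do so for its neighbours, and hence for all rods. In that case (\ref{fan}) says that $(-1)^iv_i$ is a non--constant arithmetic progression. This is impossible, as there are only finitely many $v_i$. Thus $f_\infty\ne0$ and $n=2$ for every rod.

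Use (\ref{shear}) at each fixed point to arrange that $f_\infty=\infty$. After scaling, the matrix $C$ in (\ref{glue}) interchanges the two components. Then (\ref{glue}) is the transition between two standard charts of $\CP^3$. So all the bundles $N$ embed in one $\CP^3$, and all the $P$ become the same submanifold. The zero sections run cyclically through the four lines $Z_j=Z_k=0$, where $j\in\{1,2\}$ and $k\in\{3,4\}$.

Each of the four functions $\log|Z_j/Z_k|$ is the parameter $s$ of a rod, so it is a diffeomorphism $P/\T\to I$. All four increase away from the circle $Z_1=Z_2=0$. Their average is $r=\frac12\log|f|$, which is therefore also such a diffeomorphism. Thus $P=P_h$ for some $h$. The four functions are $r\pm h_1\pm h_2$, and the positivity of their derivatives is (\ref{adm}).

For four consecutive rods, Proposition \ref{dev} gives conformal maps to $M$ defined near the four triangles of $M_h$. The maps for consecutive rods agree near their common fixed point, and hence along their common side. So all four agree near the central orbit, and then the fourth agrees with the first along their common side. They glue to an equivariant conformal local diffeomorphism $M_h\to M$. This is a covering, because $M_h$ is compact.

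The triple $h$ was determined by the choice of a fixed point, a rod through it, a disc bundle, and the scales of the coordinates. Changing these choices has the following effects.
\begin{itemize}
\item Rescaling adds constants to $r$ and to the $h_j$.
\item The interchange $Z_1\leftrightarrow Z_2$ changes the sign of $h_1$, and $Z_3\leftrightarrow Z_4$ that of $h_2$.
\item Interchanging the two pairs sends $(r,h_0,h_1,h_2)$ to $(-r,-h_0,h_2,h_1)$.
\item Passing to the other disc bundle conjugates $\CP^3$ and changes the sign of $h_0$.
\end{itemize}
Each of these operations takes the discs of one triple to those of the other. This proves (c).

Finally, let $\iota$ be a non--trivial deck transformation of $M_h\to M$. It preserves the orientation, commutes with $\T$, and has no fixed points. By the Lefschetz formula it acts as $-1$ on $H_2$. So the covering has degree two.

If $\iota$ preserved a rod, it would reverse the orientation of the rod and preserve that of its normal bundle, which is impossible. So it maps each rod to the opposite one. As $v_{i+2}=-v_i$, it also interchanges the two disc bundles. By the list above, $h(r)=-h(r+c)+\mathrm{const}$ for some $c$. Since $h$ has limits at $\pm\infty$, it is constant, and so $M_h\cong M_0$.
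\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A closed simply connected four--manifold has $\chi>0$. So the first two statements follow from Theorem \ref{main} and the deformation $th$.

Suppose that $(\CP^3,P_h)$ is the twistor space of a Zollfrei structure. Its twistor discs form a compact component of $\cH$ with $\chi>0$, on which $\T$ acts effectively and conformally. By Theorem \ref{main}, the pair is isomorphic to $(\CP^3,P_{\hat h})$ with $\hat h$ admissible, by a map which normalises $\T$. Such a map is a composite of the operations listed above, and these preserve (\ref{adm}). The converse is part (a).
\end{proof}

\section{Conclusions and outlook}
We have classified the closed toric ASD four--manifolds of signature $(2,2)$ with $\chi\neq0$. The Riemannian theorem allows infinitely many manifolds, each with a finite--dimensional moduli space. Here there is a single simply connected manifold, and its structures are parametrised by an infinite--dimensional convex set. The hypothesis on $\chi$ cannot be dropped, as flat tori show.

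The three questions of the Introduction are not settled here without the torus action. The proof of Lemma \ref{rod} uses essentially only a circle action with a fixed surface, but the continuation argument and the inequality for loops use both Killing vectors. A version of Proposition \ref{mono} for Lorentzian Einstein--Weyl spaces would be the natural next step. The manifolds $M_h$ also give explicit curved backgrounds, with closed twistor curves, on which to study the non--linear John transform proposed in \cite{CDT}.

\end{document}
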